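# The cost of simulating a pushdown by a queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the time that a machine with one queue and a one-way input needs to simulate a pushdown. For deterministic machines it is $\Theta(n^2)$, so the naive simulation is optimal. For nondeterministic machines it is $\Theta(n^{3/2})$, and the lower bound holds already for palindromes. In both cases, the best previous lower bound was $\Omega(n^{4/3}/\log n)$, due to Li, Longpré, and Vitányi. Our proofs cut computations into pieces whose effect, as a queue action, depends only on the words they read and write. Finally, we show that simulating a queue nondeterministically by one work tape takes time $n^{3/2}$ up to a factor $\sqrt{\log n}$, which improves both known bounds.

## 1 Introduction

Pushdowns, queues, and tapes are the simplest storage mechanisms that hold a word. A finite control with one queue is already universal, so a queue can replace either of the other two, but the replacement costs time. For instance, a queue reaches the top of a simulated pushdown by rotating its whole content, which turns $n$ steps into $O(n^2)$ steps. In this paper, we ask how much of this cost is unavoidable for machines with a one-way input.

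The question was studied systematically by Li, Longpré, and Vitányi [LLV92]. They proved that simulating a pushdown by a queue requires $\Omega(n^{4/3}/\log n)$ steps, with or without nondeterminism. Petersen and Robson gave $O(n^{3/2})$ simulations: a nondeterministic one for all pushdown automata [PR98] and a deterministic one for deterministic one-turn pushdown automata [PR06, Theorem 3]. For general deterministic pushdown automata, the upper bound remained quadratic. In the other direction, the nondeterministic simulation of a queue by one tape was known to require $\Omega(n^{4/3}/\log^{2/3}n)$ steps [LV88] and to be possible in $O(n^{3/2}\sqrt{\log n})$ steps [Li88]. Petersen's overview [Pet13] records the resulting gaps, and we know of no later improvement.

We take our notation and two elementary facts from the description of queue actions by Huschenbett, Kuske, and Zetzsche [HKZ14]. They showed that the effect of a sequence of operations is determined by the word it reads, the word it writes, and the width of an overlap between the two. In Section 3, we place markers in the queue. A marker keeps a piece of a computation from reading its own output, so the overlap becomes irrelevant and such pieces can be exchanged between computations. The duality of reading and writing from [HKZ14] lets us trace a marker backwards from any chosen moment. Recording states and input positions along such a boundary is a form of Hennie's crossing sequences [Hen65], used for queues in [LLV92, Pet13]. What is new is how the boundaries are chosen and counted.

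Section 4 shows that a nondeterministic queue machine needs $\Omega(n^{3/2})$ steps to accept palindromes (Theorem 4.1). This matches both simulations of Petersen and Robson.

Sections 5 and 6 concern deterministic machines. Our main result (Theorem 6.1) is that some real-time deterministic context-free language requires $\Omega(n^2)$ steps. The proof repeatedly forces the machine to store data before it knows with which other data they will be compared. One obstacle is that a machine could remember information by how far it has rotated the queue. Section 5 bounds the capacity of this memory.

In the final Section 7, we show that a nondeterministic tape simulates a queue in time $O(n^{3/2})$ and needs time $\Omega(n^{3/2}/\sqrt{\log n})$ to do so. This determines the exponent, but leaves a factor $\sqrt{\log n}$ open.

## 2 Preliminaries

Let $A$ be an alphabet with at least two letters, $\bar A$ a disjoint copy, and $\Sigma=A\cup\bar A$. A queue is a word $q\in A^*$. The action $a$ *writes* $a$ at its rear, and $\bar a$ *reads* $a$ from its front, failing if the queue does not begin with $a$. For $u\in\Sigma^*$, the result of applying $u$ to $q$ is denoted $q.u$. Let $\pi(u)$ and $\bar\pi(u)$ be the words over $A$ that $u$ writes and reads, respectively.

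By [HKZ14, Theorem 4.3], every $u\in\Sigma^*$ acts like a unique word
$$\bar x\;y_1\bar y_1\cdots y_k\bar y_k\;z$$
with $x,z\in A^*$ and $y=y_1\cdots y_k\in A^*$, and then $\bar\pi(u)=xy$ and $\pi(u)=yz$. Applying this word to $xyq'$ gives $q'yz$, whatever the overlap width $k$ is. Hence we have the following.

**Observation 2.1.** *If $q=\bar\pi(u)\,q'$, then $q.u=q'\,\pi(u)$.*

The *dual* $u'$ of $u$ is obtained by reversing $u$ and exchanging $a$ with $\bar a$ for all $a\in A$. We have $q.u=q'$ if and only if $(q')^R.u'=q^R$, where $R$ denotes reversal. Thus a queue computation executed backwards is again a queue computation.

A *queue machine* has a finite set $P$ of states, an initially empty queue, and a one-way input followed by an end symbol. Each step changes the state and either *consumes* one input symbol, writes one letter, or reads one letter. A *configuration* is a pair of a state and a queue. A *run* is a finite sequence of steps from some configuration, and we apply $\pi$ and $\bar\pi$ to runs in the obvious way. The machine accepts by reaching an accepting halting state after consuming the end symbol.

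The machine is *deterministic* if each non-halting state has either a single writing transition, or one reading transition for each letter, or one consuming transition for each input symbol. We assume that such a machine consumes its whole input before it halts. The usual variants (several operations per step, look-ahead, emptiness tests, acceptance by empty queue) can be brought into this form at the cost of a constant factor.

A deterministic machine works in time $T$ if it halts within $T(n)$ steps on all inputs of length at most $n$. A nondeterministic one does so if every accepted input of length at most $n$ has an accepting run with at most $T(n)$ steps. Constants may depend on the machine.

## 3 Markers and their basic properties

Fix a queue machine. A *marker* is a symbol outside $A$ that occurs once in the queue. A *move* of the marker $\sharp$ is the action $\bar\sharp\sharp$. It takes $\sharp$ from the front to the rear and affects neither the state nor the input. A *marked run* is a sequence of steps and moves that can be executed from a queue with markers. Erasing some markers together with their moves yields a marked run again. Erasing all of them yields an ordinary run, of which the marked run is a *marking*.

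Moves preserve the cyclic order of the markers. In a queue
$$\alpha_1\sharp_1\,\alpha_2\sharp_2\cdots\alpha_K\sharp_K\,\alpha_{K+1},$$
the *sector* of $\sharp_k$ is $\alpha_k$ for $k\ge2$, and the sector of $\sharp_1$ consists of $\alpha_1$ and $\alpha_{K+1}$. A step touches only the sector of the foremost marker, and we say that it *belongs* to this marker. If $\diamond$ and $\sharp$ are among the markers, we call a step, and the input symbol it consumes, *red* if $\diamond$ is ahead of $\sharp$ at that time and *blue* otherwise.

**Example 3.1.** The marked run $\bar a\,a\,a\;\bar\diamond{\diamond}\;\bar b$ leads from $a{\diamond}b\sharp$ to $\sharp aa{\diamond}$. Its first three steps are red and its last step is blue.

**Lemma 3.2.**
1. *Every marking of a prefix of a run extends to the whole run.*
2. *To any marked run, one can add a marker that is moved at a prescribed moment. If the first queue is nonempty, its last symbol remains last.*
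3. *If a run has $t$ steps and its queue always contains at least $\ell\ge1$ letters from $A$, then any marking moves each marker at most $1+\lfloor t/\ell\rfloor$ times.*

*Proof.* For (1), move a marker whenever it blocks a read. For (2), treat the old markers as letters. The new marker is at the rear just after the prescribed moment, and we continue as in (1). It is at the front just before that moment, and by duality the same procedure continues it backwards. If it ends up at the rear of the first queue, put it at the front instead and begin with a move. For (3), note that all letters present at one move of a marker are read before its next move. ∎

The *signature* of a marked run consists of the order of the markers in the first queue, the first and the last state, and a word over $P\cup\{\bullet\}$. This word lists, in order, a $\bullet$ for each consuming step and the current state for each move. The signature determines to which marker each consuming step belongs.

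**Lemma 3.3.** *Let $\rho$ and $\rho'$ be marked runs with the same signature, and let $B$ be a set of markers. There is a marked run with this signature such that the following data agree with $\rho'$ for the markers in $B$ and with $\rho$ for all others: the sector in the first queue, the sector in the last queue, and the input symbols consumed by the steps belonging to the marker.*

*Proof.* The moves cut both runs into equally many pieces. Take the pieces belonging to markers in $B$ from $\rho'$ and the others from $\rho$. The states fit together because the signatures agree.

A piece that starts from $\alpha\sharp\beta$, where $\sharp$ is the foremost marker, reads only a prefix of $\alpha$. By Observation 2.1, it removes this prefix and appends the word it writes, regardless of $\beta$. By induction, after each piece every sector has the content that it has in the run from which it is taken. In particular, all steps and moves can be executed. ∎

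**Observation 3.4.** *For every $\varepsilon>0$ there is $\delta>0$ such that, for all $m\ge1/\delta$ and any fixed order of the markers, there are at most $2^{\varepsilon m}$ signatures with at most $m$ consuming steps and at most $\delta m$ moves.*

Indeed, with $N=\lfloor\delta m\rfloor$, their number is at most $(m+1)(N+1)\binom{m+N}{N}|P|^{N+2}$.

We also need a marker that divides a given part of the input in a prescribed ratio.

**Lemma 3.5.** *Consider a marked run whose first queue ends with $\sharp$, a set $D$ of consuming steps, and an integer $0\le k\le|D|$. One can add a marker $\diamond$, keeping $\sharp$ last in the first queue, such that exactly $k$ steps in $D$ are red.*

*Proof.* Call the number of red steps in $D$ the *count* of an added marker. A marker that travels directly behind $\sharp$ has count $0$, and one that travels directly ahead of $\sharp$ has count $|D|$. So we can add markers $\diamond_0,\diamond_1$, in the initial order $\diamond_0,\diamond_1,\sharp$, with counts $k_0\le k\le k_1$. Choose them with $k_1-k_0$ minimal.

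If $k_0<k_1$, some step in $D$ is executed while the order is $\diamond_1,\sharp,\diamond_0$. Add a marker that is moved immediately before this step. Cyclically it lies between $\diamond_0$ and $\diamond_1$, and its count $k'$ satisfies $k_0\le k'<k_1$. Since the step does not touch the queue, we may instead make the move immediately after it, which gives the count $k'+1$.

If $k'\ge k$, replace $\diamond_1$ by the first version of the new marker. Otherwise, replace $\diamond_0$ by the second. Both cases contradict minimality, so $k_0=k=k_1$. ∎

## 4 Palindromes

**Theorem 4.1.** *Every nondeterministic queue machine accepting $\{w\,\mathsf c\,w^R\mid w\in\{0,1\}^*\}$ needs time $\Omega(n^{3/2})$.*

*Proof.* Fix $\varepsilon>0$ with $(|A|+2)^{2\varepsilon}\le2^{1/16}$. Let $n$ be large and $\ell=\lfloor\varepsilon n\rfloor$. Suppose that, for every $w\in\{0,1\}^n$, the input $w\mathsf cw^R$ has an accepting run with at most $\theta n^{3/2}$ steps, where $\theta>0$ is a small constant. At the cost of a factor two, we may assume that these runs end with an empty queue.

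Fix such a run for each $w$. Its *middle part* extends from the last moment before the consumption of $\mathsf c$ at which the queue has at most $\ell$ letters to the first such moment after it. Either the middle part is a single step, or its queue always has at least $\ell$ letters. Put a marker $\sharp$ at the rear at the beginning of the middle part and move it when necessary. By Lemma 3.2(3), this marker, and any that we add below, is moved at most $R=1+\lfloor\theta n^{3/2}/\ell\rfloor$ times.

For a position $j$ of $w$, let $j^*$ be the mirror position in $w^R$. The $j$ for which both $j$ and $j^*$ are consumed in the middle part form an interval. The moves of $\sharp$ cut it into at most $R+1$ intervals $I$ such that $\sharp$ is moved neither during the consumption of $I$ nor during that of its mirror image. For each $I$ with $|I|\ge2$, add a marker that is moved between the consumption of the two halves of $I$. Number all markers by their initial order, so that $\sharp$ comes last.

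We divide the steps of the whole run into *regions*: those before the middle part, those after it, and, for each marker, those belonging to it. Call $j$ *separated* if $j$ and $j^*$ are consumed in different regions. Every $j$ outside the intervals $I$ is separated.

Between two moves of $\sharp$, the number of the foremost marker does not decrease. Hence, as $j$ runs through $I$, the number of the region of $j$ does not decrease, and it increases between the two halves. The number of the region of $j^*$ does not increase. So the two numbers cannot coincide somewhere in both halves, and one half of $I$ is entirely separated. In total, at least $(n-R-1)/2$ positions are separated.

The *record* of $w$ consists of the number of symbols consumed before the middle part, the signature of the middle part, and its first and last queue with markers. There are at most $R+2$ markers and at most $R(R+2)$ moves. If $\theta$ is small enough, Observation 3.4 and the choice of $\varepsilon$ show that there are at most $2^{n/4}$ records.

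Let $w$ and $w'$ have the same record, and let $j$ be separated. Take the region containing $j$ from the run for $w'$ and everything else from the run for $w$. This yields an accepting run: for the two outer regions because the configurations agree, and for the others by Lemma 3.3. Its input has $w'_j$ at position $j$ and $w_j$ at position $j^*$, so $w_j=w'_j$. Thus at most $2^{(n+R+1)/2}$ words share a record, and
$$2^n\le2^{n/4}\cdot2^{(n+R+1)/2}.$$
Since $R=O(\sqrt n)$, this is false for large $n$. ∎

The language in Theorem 4.1 is accepted by a deterministic one-turn pushdown automaton. Together with the upper bounds from [PR98, PR06], we obtain the following.

**Corollary 4.2.** *The optimal time for simulating pushdown automata by nondeterministic queue machines is $\Theta(n^{3/2})$. The same holds for simulating deterministic one-turn pushdown automata by deterministic queue machines.*

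## 5 Positions of markers

In this section, the machine is deterministic. We shall apply Lemma 3.3 to runs that start in the same configuration. The resulting run starts there as well, provided that the markers occupy the same positions in the two first queues. The queue may be far longer than the consumed input, so we need a bound on the number of positions that does not depend on its length.

**Proposition 5.1.** *For every $\varepsilon>0$ there is $\delta>0$ such that, for all $m\ge1/\delta$ and every configuration $C$, there is a set $\Lambda\subseteq\mathbb N$ of size at most $2^{\varepsilon m}$ with the following property.*

*Consider a run from $C$ with at most $m$ consuming steps, marked by $\diamond$ and $\sharp$, where $\sharp$ is last in the first queue and is moved at most $\delta m$ times. Then $\diamond$ can be placed anew such that its position in the first queue belongs to $\Lambda$ and every consuming step keeps its colour.*

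We first treat a single pass over a fixed word. For a finite or infinite word $g$ over $A$, let $G(g)$ be the following graph on the pairs $(j,p)$ with $0\le j\le|g|$ and $p\in P$. A consuming or writing transition from $p$ to $p'$ gives an edge $(j,p)\to(j,p')$. A transition that reads the $(j+1)$-th letter of $g$ gives an edge $(j,p)\to(j+1,p')$. We call $j$ the *level* of $(j,p)$.

Only vertices with consuming states have several outgoing edges. They have $\nu$ of them, where $\nu$ is the number of input symbols including the end symbol.

**Lemma 5.2.** *The paths in $G(g)$ that start in a given vertex, have at most $k$ consuming edges, and end with a consuming edge have at most $\nu(\nu k)^{|P|}$ different endpoints.*

*Proof.* It suffices to treat finite $g$ and $k\ge1$. Measure paths by their number of consuming edges, and take a shortest-path tree on the vertices at distance less than $k$ from the given one. Every branch contains at most $k$ consuming vertices, and every level contains at most $|P|$ vertices.

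We show by induction on $h$ that such a tree with at most $h$ vertices per level has at most $(\nu k)^h$ consuming vertices. A branch to a leaf of maximal level meets every level that the tree meets. Removing it leaves at most $k(\nu-1)$ trees, each with at most $h-1$ vertices per level. This gives the bound $k+k(\nu-1)(\nu k)^{h-1}\le(\nu k)^h$.

Each endpoint in question is a successor of a consuming vertex of the tree. ∎

*Proof of Proposition 5.1.* The moves of $\sharp$ cut the run into $R\le\delta m+1$ *rounds*. Let $\sigma_r$ be the red part of round $r$, which is a prefix of that round. Then $\sigma_1$ reads a prefix of the queue $g_0$ of $C$, and
$$\bar\pi(\sigma_{r+1})=\pi(\sigma_r)\qquad(1\le r<R).$$
If the last round ends too early for this equation to hold, we append dummy reads to $\sigma_R$.

Suppose that we choose prefixes $\tau_r$ of $\sigma_r$ that contain all consuming steps of $\sigma_r$ and satisfy $\bar\pi(\tau_{r+1})=\pi(\tau_r)$. Then we can start $\diamond$ at position $|\bar\pi(\tau_1)|$ and move it after each $\tau_r$, omitting the last move if $\tau_R$ contains a dummy read. The consuming steps keep their colours. We shall choose the $\tau_r$ such that $|\bar\pi(\tau_1)|$ has a short description.

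Let $\lambda_0$ be empty. For $r=1,\dots,R$, write $\sigma_r=\lambda_r\mu_r$, where $\lambda_r$ is the shortest prefix that contains all consuming steps of $\sigma_r$ and reads at least $|\pi(\lambda_{r-1})|$ letters. Put
$$j_r=|\bar\pi(\lambda_r)|-|\pi(\lambda_{r-1})|,$$
and let $p_r$ be the state after $\lambda_r$. For $r<R$, let $\Pi_r$ be the maximal path in $G(g_{r-1})$ that starts in $(j_r,p_r)$ and has no consuming edge. It is unique by determinism. Let $g_r$ be the possibly infinite word written along $\Pi_r$.

We claim that what $\sigma_r$ reads after its first $|\pi(\lambda_{r-1})|$ letters is a prefix of $g_{r-1}$. This is clear for $r=1$. If it holds for some $r<R$, then $\mu_r$ is an initial part of $\Pi_r$, so $\pi(\mu_r)$ is a prefix of $g_r$. This is the claim for $r+1$.

Let $k_r$ be the number of consuming steps of $\sigma_r$. Either $j_r=0$, or $\lambda_r$ ends with a consuming step and $(j_r,p_r)$ is an endpoint as in Lemma 5.2 for the word $g_{r-1}$, the bound $k_r$, and some starting vertex of level $0$. Given $g_{r-1}$ and $k_r$, there are thus at most $(k_r+2)^c$ possibilities for $(j_r,p_r)$, for a constant $c$. Moreover, $g_{r-1}$ and $(j_r,p_r)$ determine $\Pi_r$ and $g_r$.

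Put $R_0=\lfloor\delta m\rfloor+1$. Since $\sum_rk_r\le m$, the inequality of the arithmetic and geometric means bounds the number of possible sequences $(j_r,p_r)_{r\le R}$ by
$$R_0\binom{m+R_0}{R_0}\Bigl(2+\frac m{R_0}\Bigr)^{cR_0}.$$
This is at most $2^{\varepsilon m}$ if $\delta$ is small enough.

Finally, let $\tau_R=\lambda_R$. For $r=R-1,\dots,1$, let $\tau_r$ be the shortest prefix of $\sigma_r$ that extends $\lambda_r$ and writes $|\bar\pi(\tau_{r+1})|$ letters. It exists because
$$|\pi(\lambda_r)|\le|\bar\pi(\lambda_{r+1})|\le|\bar\pi(\tau_{r+1})|\le|\pi(\sigma_r)|.$$
Put $b_r=|\bar\pi(\tau_r)|-|\pi(\lambda_{r-1})|$. Then $b_R=j_R$, and $b_r$ is the level at which $\Pi_r$ has first written $b_{r+1}$ letters. Hence the position $b_1=|\bar\pi(\tau_1)|$ is determined by $C$ and the sequence $(j_r,p_r)_{r\le R}$. ∎

## 6 Deterministic simulation

Consider the following real-time deterministic pushdown automaton. Its state consists of two bits, the *flag* and the *sum*, both initially $0$. It treats its input symbols as instructions:

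- $0$ and $1$ push the respective bit;
- $\mathsf a$ pops a bit;
- $\mathsf b$ pops a bit and adds it to the sum modulo $2$;
- $\mathsf c$ pops a bit if the flag is $1$ and does nothing otherwise;
- $\mathsf d$ copies the sum to the flag and resets the sum to $0$.

An attempt to pop from the empty pushdown leads to rejection. Let $L$ be the set of inputs that end with flag $1$.

**Theorem 6.1.** *Every deterministic queue machine accepting $L$ needs time $\Omega(n^2)$.*

We prove this at the end of the section, after five lemmas. Fix a deterministic queue machine $M$ accepting $L$ and an integer $\ell\ge1$. No constant below depends on $\ell$. We first force the queue to stay long.

**Lemma 6.2.** *There is a word $w\in\{0,1\}^*$ of length $O(\ell)$ such that the queue of $M$ has at least $\ell$ letters whenever the input consumed so far produces a pushdown with $w$ at its bottom.*

*Proof.* A configuration of $M$ determines which continuations are accepted, and these determine the pushdown. Its height is the largest $k$ for which $\mathsf a^k\mathsf d1\mathsf b\mathsf d$ is accepted, and its $k$-th bit from the top is $1$ if and only if $\mathsf d\mathsf a^{k-1}\mathsf b\mathsf d$ is accepted. Only $2^{O(\ell)}$ configurations have fewer than $\ell$ letters, and each of them rules out at most one $w$ of a given length. ∎

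Let $m_0$ be a large even constant. An *order* is a number $m=128^im_0$ with $i\in\mathbb N$. A *gadget* of order $m$ is a word
$$x\,\mathsf c^s\,y\,\mathsf d\qquad\text{with}\quad x=x_{2m}\cdots x_1\in\{0,1\}^{2m},\quad 1\le s\le m,\quad y=y_1\cdots y_m\in\{\mathsf a,\mathsf b\}^m.$$
It has length at most $5m$ and pops only bits that it has pushed itself. Identify $\mathsf a$ with $0$ and $\mathsf b$ with $1$. Started with flag $f$ and sum $0$, the gadget ends with sum $0$ and flag
$$\sum_{h=1}^m y_h\,x_{h+fs}\bmod2.\tag{1}$$
Thus the old flag decides which bits are multiplied with each other.

A word $u$ is *admissible* if it consists of $w$ followed by gadgets. Let $f(u)$ be the flag after $u$, and let $C(u)$ be the configuration of $M$ immediately after consuming $u$. A gadget $v$ of order $m$ is *slow after $u$* if the run from $C(u)$ to $C(uv)$ has at least $m\ell/m_0$ steps. If it is not slow, then by Lemmas 6.2 and 3.2(3), any marking of this run moves each marker at most $m/m_0$ times.

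We call a quantity *negligible* if, for any prescribed $\varepsilon>0$, it is at most $2^{\varepsilon m}$ for all orders $m$ once $m_0$ is large enough. For runs on gadgets that are not slow, the number of signatures with at most four given markers is negligible by Observation 3.4. So is the size of the set $\Lambda$ from Proposition 5.1, and so is $m$ itself.

The first of the following notions expresses that $M$ does not yet know the flag. The second expresses that it stores many bits away from those with which they are multiplied.

**Definition 6.3.** A *table* of order $m$ is a nonempty family $(u_{ij})_{i\in I,j\in J}$ of admissible words, its *entries*, with $|I||J|\le2^{3m}$ and the following properties.

- (T1) There are a state $p$ and words $\alpha_i,\beta_j,\gamma_i$ with $C(u_{ij})=(p,\alpha_i\beta_j\gamma_i)$ for all $i,j$.
- (T2) The flag $f(u_{ij})$ is not constant on any set $I'\times J'\subseteq I\times J$ with $|I'||J'|\ge2^{-m/16}|I||J|$.

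A gadget $v=x\mathsf c^sy\mathsf d$ of order $m$ is *split after $u$* if the run from $C(u)$ to $C(uv)$ has a marking by $\diamond$ and $\sharp$, with $\sharp$ last in the first queue, such that $y_h$ and $x_{h+f(u)s}$ have different colours for at least $m/8$ indices $h$.

**Lemma 6.4.** *Let $U$ be a set of at most $2^{3m/128}$ admissible words after which no gadget of order $m$ is slow. Suppose that for all $x,y$ there are $u\in U$ and $s$ such that $x\mathsf c^sy\mathsf d$ is split after $u$. Then there is a table of order $m$ whose entries are words from $U$ followed by one gadget of order $m$.*

*Proof.* For each of the $2^{3m}$ pairs $(x,y)$, choose $u$, $s$, and a marking as in the definition. By Proposition 5.1, we may assume that the initial position of $\diamond$ lies in a set of negligible size that depends only on $u$. There are then at most $2^{m/32}$ possibilities for $u$, $s$, this position, and the signature. Hence these data agree on a set $Z$ of at least $2^{3m-m/32}$ pairs.

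The signature fixes the colour of each input position. Call a position *outer* if it belongs to the marker that is foremost at the end of the run, and *inner* otherwise. Let $I$ and $J$ be the sets of restrictions of the pairs in $Z$ to the outer and the inner positions, respectively. Then $|Z|\le|I||J|\le2^{3m}$. Let $u_{ij}$ be $u$ followed by the gadget assembled from $i$, $j$, and $s$.

For each $i\in I$ and each $j\in J$, fix one of the chosen runs that realizes it. All these runs have the same first queue, including the markers. So Lemma 3.3 combines the runs for $i$ and $j$ into a run from $C(u)$ on the assembled gadget. By determinism, this run ends in $C(u_{ij})$. The front and rear parts of its last queue depend only on $i$, and the part between the markers depends only on $j$. This proves (T1).

For (T2), we use Lindsey's bound for the inner product function (see [CG88]). Consider the matrix whose rows and columns are all assignments to the outer and inner positions of $(x,y)$, and whose entries are $-1$ raised to the power (1). The products in (1) involve disjoint pairs of variables, and $k\ge m/8$ of them join an outer and an inner position. Up to signs of rows and columns, the matrix is therefore the Kronecker product of a $2^k\times2^k$ Hadamard matrix and an all-ones matrix with $2^{3m-2k}$ entries. Its spectral norm is $2^{(3m-k)/2}$.

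A constant submatrix with $N$ entries has norm $\sqrt N$. Consequently,
$$N\le2^{3m-m/8}<2^{-m/16}|Z|\le2^{-m/16}|I||J|.\qquad∎$$

The next two lemmas provide the splitting hypothesis of Lemma 6.4, first for the smallest order and then for all others.

**Lemma 6.5.** *A gadget of order $m_0$ that is not slow after an admissible word $u$ is split after $u$.*

*Proof.* The run has fewer than $\ell$ steps, so it does not exhaust its first queue. Put $\sharp$ at the rear, and put $\diamond$ behind the letters that are read until $x$ has been consumed. Move $\diamond$ at that moment and make no other move. Then $x$ is red and $y$ is blue. ∎

**Lemma 6.6.** *Let $(u_{ij})$ be a table of order $m/128$ such that no gadget of order $m$ is slow after any entry. Then for all $x\in\{0,1\}^{2m}$ and $y\in\{\mathsf a,\mathsf b\}^m$, there are an entry $u$ and a number $s$ such that $x\mathsf c^sy\mathsf d$ is split after $u$.*

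*Proof.* Fix $x$ and $y$. For each $(i,j)$, consider the run from $C(u_{ij})$ that consumes $x$. Mark it starting from the queue
$$\alpha_i\,\flat_1\,\beta_j\,\flat_2\,\gamma_i\,\sharp.$$
By Lemma 3.5, we can add $\diamond$ such that exactly half of $x_1,\dots,x_m$ are red. Then $m^2/4$ pairs of these positions have different colours. Hence there is $1\le s\le m$ such that $x_h$ and $x_{h+s}$ have different colours for at least $m/4$ indices $h\le m$. Extend the marking to the run on $x\mathsf c^sy\mathsf d$.

The number of possibilities for $s$ and the signature is negligible, so we may assume that it is at most $2^{m/2048}$. Thus they agree on a set $E\subseteq I\times J$ of size at least $2^{-m/2048}|I||J|$. Let $I'$ and $J'$ be the projections of $E$. Since $m/2048=(m/128)/16$, property (T2) shows that both values of the flag occur on $I'\times J'$.

Let $(i,j)\in I'\times J'$. Take a run from $E$ with first index $i$ and one with second index $j$. Apply Lemma 3.3 to them, where $B$ consists of the markers whose sectors make up the word between $\flat_1$ and $\flat_2$. We obtain a marked run from $C(u_{ij})$ on the same gadget, with the same signature and with $\sharp$ last in the first queue. So all entries in $I'\times J'$ admit markings that colour the gadget in the same way.

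In this colouring, for each of the $m/4$ indices $h$, the colour of $y_h$ differs from that of $x_h$ or from that of $x_{h+s}$. Hence there is $f\in\{0,1\}$ such that $y_h$ and $x_{h+fs}$ have different colours for at least $m/8$ indices. Choose an entry in $I'\times J'$ with flag $f$, and erase $\flat_1$ and $\flat_2$. ∎

It remains to show that a large table is expensive.

**Lemma 6.7.** *There is a constant $\kappa$ such that every table of order $m\ge\kappa\ell$ has an entry on which, taken as the whole input, $M$ makes at least $m\ell/m_0$ steps.*

*Proof.* Suppose not. For each entry, follow $M$ from $C(u_{ij})$, with the end symbol as the next input, until it halts or its queue has exactly $\ell$ letters. Mark this run starting from $\alpha_i\flat_1\beta_j\flat_2\gamma_i$. Each marker is moved at most $m/m_0$ times. Record the signature and, if $M$ has not halted, the last queue with its markers.

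The number of records is at most a negligible quantity times $1+(|A|+2)^{\ell+2}$. For large $\kappa$, this is less than $2^{m/16}$. So some record is shared by a set $E$ of at least $2^{-m/16}|I||J|$ index pairs. Let $I'$ and $J'$ be its projections.

By Lemma 3.3, all entries in $I'\times J'$ lead to the same halting state, or to the same configuration with the same remaining input. Hence $M$ accepts all of them or none, which contradicts (T2). ∎

*Proof of Theorem 6.1.* Let $m^*$ be the least order with $m^*\ge\kappa\ell$, so that $m^*=\Theta(\ell)$. Start from an admissible word $u$, put $U=\{u\}$, and go through the orders $m=m_0,128m_0,\dots,m^*$. If some gadget of order $m$ is slow after some word in $U$, stop. Otherwise, Lemma 6.4 together with Lemma 6.5 or 6.6 gives a table of order $m$, and we let $U$ be its set of entries.

Gadgets of the orders $m_0,\dots,m$, one of each, have total length at most $10m$. So the process has one of two outcomes.

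1. We find an admissible word $uv$ with $0<|v|\le10m^*$ such that $M$ needs at least $|v|\ell/(10m_0)$ steps from $C(u)$ to $C(uv)$.
2. We find a table of order $m^*$ whose entries have length at most $|u|+10m^*$.

Begin with $u=w$. As long as the first outcome occurs, replace $u$ by $uv$ and repeat, until at least $m^*$ symbols have been appended to $w$. If this point is reached, $M$ has made at least $m^*\ell/(10m_0)$ steps. If the second outcome occurs earlier, Lemma 6.7 gives an input on which $M$ makes at least $m^*\ell/m_0$ steps.

In both cases, the input has length at most $|w|+11m^*=O(\ell)$ and requires $\Omega(\ell^2)$ steps. ∎

Rotating the queue once per simulated step gives a matching upper bound, also for a tape or two pushdowns, each of which can act as a pushdown.

**Corollary 6.8.** *The optimal time for simulating one pushdown, two pushdowns, or one tape deterministically by one queue is $\Theta(n^2)$.*

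## 7 Tapes

A *tape machine* has a one-way input and one work tape with one head. Deterministic tape machines need quadratic time to simulate a queue [LV88]. Here, we consider nondeterministic ones.

**Theorem 7.1.** *For every queue machine, there is a nondeterministic tape machine for the same language that has an accepting run with $O(t^{3/2})$ steps whenever the queue machine has one with $t$ steps.*

*Proof.* The tape machine switches nondeterministically between two representations of the queue. In the *compact* one, the letters are stored contiguously, and a step costs time linear in their number.

In the *spread* one, the letters lie in a segment of guessed length, with guessed blanks between them. The queue consists of the letters from the head to the right end, followed by those from the left end to the head. The head may skip a blank, erase a letter to simulate a read, or fill a blank to simulate a write. In each case it advances one cell, and from the right end it returns to the left end. Whatever is guessed, only correct runs are simulated.

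Consider an accepting run with $t$ steps, and put $b=\lceil\sqrt t\rceil$. A *phase* begins when the queue reaches length $2b$, and it ends when the length drops to $b$ or the run ends. Outside the phases we use the compact representation, at a total cost of $O(bt)$.

A phase with $h$ steps involves $W\le h+2b$ occurrences of letters, and we give each its own cell. Divide the phase into rounds, each of which ends when all letters present at its beginning have been read. There are at most $1+h/b$ rounds. Order the cells as follows. Start with the letters of the first queue. Insert each written letter directly after the letter most recently read or written in the same round, or at the very beginning if there is none.

By induction, each round visits its cells from left to right and skips only blanks. So a round costs $O(W)$ in addition to its consuming steps. The conversions at the two ends of the phase cost $O(bW)$. Since $h\le b^2$, the whole phase costs $O(b(h+b))$. All phases except the last have $h\ge b$, so the total cost is $O(bt)$. ∎

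For the lower bound, let $K$ be the language of all words
$$(x\,\mathsf c)^r\;\mathsf d\;x_1y_1\,x_2y_2\cdots x_ky_k\;\mathsf d\;y_1y_2\cdots y_k$$
with $r,k\ge1$, $x=x_1\cdots x_k\in\{0,1\}^k$, and $y_1,\dots,y_k\in\{\mathsf a,\mathsf b\}^*$. A deterministic queue machine accepts $K$ in linear time. It stores $x$ and rotates it once for each further copy. Then it reads the $x_i$ while writing the $y_i$, and finally it reads the $y_i$.

The next proof uses the crossing and overloading arguments of [LV88], where the same bound is proved for two pushdowns. The new ingredient is the language $K$, in which a long computation on a short queue is followed by a sudden expansion.

**Theorem 7.2.** *Every nondeterministic tape machine accepting $K$ needs time $\Omega(n^{3/2}/\sqrt{\log n})$.*

*Proof.* Let $r$ be large, let $k=r\lceil\log r\rceil$, and consider the inputs with $|y_i|=r$ for all $i$. Their length is $n=\Theta(rk)$, so $r=\Theta(\sqrt{n/\log n})$. Suppose that each of them has an accepting run with at most $\theta r^2k$ steps, for a small constant $\theta>0$, and fix these runs.

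Choose $W=\Theta(rk)$ such that $W$ cells have at most $2^{rk/8}$ possible contents. Divide the tape into *zones* of $W$ cells. For each run, some offset of this division gives at most $\theta r^2k/W\le\delta r$ crossings of zone borders in total, where $\delta=O(\theta)$. The *record* of the run consists of this offset and of the direction, state, and input position at each crossing. There are $2^{O(\delta r\log r)}=2^{O(\delta k)}$ records. A record determines the zone in which each input symbol is consumed.

Since $\delta r<r$, some copy of $x$ is consumed without a crossing. Let $F$ be the zone of the first such copy. At least $2k/3$ of the blocks $x_iy_i$ are also consumed without a crossing. So there are two cases, and the record determines which applies.

First, suppose that at least $k/3$ blocks are consumed outside $F$. Given two runs with this record, take the steps inside $F$ from the first and all other steps from the second. The result is an accepting run. Its input contains the first run's copy of $x$ and the second run's bits $x_i$ for these blocks. Hence the two inputs agree in $k/3$ fixed bits, and at most a fraction $2^{-k/3}$ of all inputs has this record.

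Otherwise, at least $k/3$ blocks are consumed inside $F$. Extend the record by the content of $F$, the state, and the head position just after the second $\mathsf d$ is consumed. Given two runs with the same extended record, take the steps inside $F$ up to this moment from the first and all other steps from the second. The result is again accepting, so the two inputs have the same $y_i$ for these blocks. Thus at most a fraction $2^{-rk/3}$ of all inputs has this extended record.

Summing over all records yields
$$1\le2^{O(\delta k)}\,2^{-k/3}+2^{O(\delta k)}\,2^{rk/8}\,2^{-rk/3},$$
which is false for small $\theta$ and large $r$. So the time is $\Omega(r^2k)=\Omega(n^{3/2}/\sqrt{\log n})$. ∎

The logarithm in Theorem 7.2 comes from the input positions in the records. In Sections 4 to 6, it did not arise because the number of moves was allowed to be a constant fraction of the input length. We do not know whether a tape machine can always exploit these positions, that is, whether a queue machine working in linear time can always be simulated nondeterministically in time $o(n^{3/2})$.

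## References

[CG88] B. Chor and O. Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. *SIAM J. Comput.* 17, 1988.

[Hen65] F. C. Hennie. One-tape, off-line Turing machine computations. *Information and Control* 8, 1965.

[HKZ14] M. Huschenbett, D. Kuske, and G. Zetzsche. The monoid of queue actions. arXiv preprint, April 2014.

[Li88] M. Li. Simulating two pushdown stores by one tape in $O(n^{1.5}\sqrt{\log n})$ time. *J. Comput. System Sci.* 37, 1988.

[LLV92] M. Li, L. Longpré, and P. Vitányi. The power of the queue. *SIAM J. Comput.* 21(4):697–712, 1992.

[LV88] M. Li and P. Vitányi. Tape versus queue and stacks: the lower bounds. *Information and Computation* 78, 1988.

[Pet13] H. Petersen. Some remarks on lower bounds for queue machines (preliminary report). arXiv:1310.6398, 2013.

[PR98] H. Petersen and J. M. Robson. Efficient simulations by queue machines. In *ICALP 1998*, LNCS 1443. Springer, 1998.

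[PR06] H. Petersen and J. M. Robson. Efficient simulations by queue machines. *SIAM J. Comput.* 35, 2006.
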